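\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Optimal resetting in diffusive search]
{Optimal resetting in diffusive search for an unknown target in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J60, 60G40, 93E20, 90B40}
\keywords{random target, diffusive search, resetting, optimal strategy, competitive ratio}

\begin{abstract}
A Brownian searcher starts at the origin of $\R^d$ and looks for a stationary target, which is a point $a$ if $d=1$ and the $\epsilon$-ball around $a$ if $d\ge2$. It may reset to the origin at arbitrary stopping times, using its entire history and extra randomness. Let $\tau_a$ be the search time. If $a$ is known, the least possible value of $E\tau_a$ is a function $\gamma(|a|)$ computed by Janson and Peres. We determine the exact cost of not knowing $a$. In every dimension, we prove that the minimum over all strategies of
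$$
\limsup_{|a|\to\infty}\frac{E\tau_a}{\gamma(|a|)}
$$
is an explicit constant $C_d$, and we exhibit an optimal strategy. Numerically, $C_1\approx1.91$, $C_2\approx4.43$ and $C_3\approx4.93$. We also optimize over all strategies for a random target with a given distribution. On the line, the least expected search time is given by a pair of optimal stopping equations. For $d\ge2$ and $\epsilon\to0$, the least probability of failure by a deadline is given by a convex variational problem, whose solution for a Gaussian target is to reset on a fixed sphere. Finally, we prove that the conjugate protocols of Evans and Ray are globally optimal among renewal protocols.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Brownian motion is a poor searcher: in every dimension, it needs infinite expected time to reach a given target. Evans and Majumdar \cite{EM1} observed that this time becomes finite if the motion is returned to its starting point at the rings of a Poisson clock. The large literature that followed is surveyed in \cite{EMS}. Since the location of a real target is unknown, a basic problem of the subject, raised in \cite{EM2}, is to choose the resetting mechanism well when the target is random, with distribution $\mu$. Performance is measured by the expected search time or by the probability of failure at a given time.

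This problem has been studied within particular families of mechanisms. With a constant resetting rate, the expected time to find a target at $a$ grows exponentially in $|a|$ \cite{EM1,EM3}. Pinsky \cite{P21} proved that if $\mu$ has a density of order $e^{-B|a|^l}$, then the probability of failure at time $t$ decays only like $\exp(-c(\log t)^l)$. On the line, he showed in \cite{P20} that position dependent rates reduce the growth of the expected time to $|a|^{2+\eta}$, for any $\eta>0$; see \cite{GPPM} for bounded intervals. Ku\'smierz and Toyoizumi \cite{KT} used the rate $\alpha/t$, which at best gives about $3.94\,a^2$ in the normalization below. Evans and Ray \cite{ER} studied independent, identically distributed waiting times between resets. Optimization over \emph{all} strategies has been carried out when the target's location is known \cite{DTW,JP}; see also \cite{DM}. The aim of this paper is to optimize over all strategies when the location is not known.

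Here is the model. We take the diffusion coefficient to be 1, since any other value just rescales time. A \emph{strategy} consists of a $d$-dimensional Brownian motion $W$, relative to a filtration that may carry extra randomness, and stopping times $0=\sigma_0<\sigma_1<\cdots$ tending to $\infty$. They may be infinite from some index on. The position of the searcher is given by $X(0)=0$ and
$$
X(t)=W(t)-W(\sigma_n),\quad \sigma_n<t\le\sigma_{n+1}.
$$
The piece of path between two consecutive resets is called a \emph{run}. Let $\epsilon=0$ if $d=1$ and $\epsilon>0$ if $d\ge2$. A target at $a$ is found at time
$$
\tau_a=\inf\{t\ge0:|X(t)-a|\le\epsilon\}.
$$
We write $\inf_{\mathcal S}$ for the infimum over all strategies.

The benchmark is a searcher who is told $a$. Janson and Peres \cite[Section 5]{JP} proved that $\inf_{\mathcal S}E\tau_a=\gamma(|a|)$, where $\gamma=0$ on $[0,\epsilon]$ and
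\begin{equation}\label{grade}
\gamma(\rho)=2\int_\epsilon^\rho r^{d-1}\int_\epsilon^rs^{1-d}\dd s\dd r,\quad\rho\ge\epsilon.
\end{equation}
Thus $\gamma(\rho)=\rho^2$ if $d=1$. As $\rho\to\infty$, one has $\gamma(\rho)\sim\rho^2\log\rho$ if $d=2$, and $\gamma(\rho)\sim\frac{2\epsilon^{2-d}}{d(d-2)}\rho^d$ if $d\ge3$.

We now define a constant $C_d$ and a strategy $\mathcal S_d$ in each dimension. For $d=1$ they come from a differential equation.

\begin{proposition}\label{ode}
There is a unique $K>0$ for which the problem
\begin{equation}\label{hequ}
\begin{aligned}
&\tfrac12\big((1+x^{-2})h^2\big)'=(1+x^{-2})h-\frac Kx,\quad x\ge1;\\
&h(1)=1,\quad h>0,\quad\lim_{x\to\infty}h(x)=0
\end{aligned}
\end{equation}
has a solution. The solution is unique and satisfies $h(x)\le\min(x,K/x)$. Furthermore, $2<K<3$.
\end{proposition}

Set
$$
C_1=\frac{K+1}2.
$$
The strategy $\mathcal S_1$ proceeds in phases on alternate sides of the origin, the first side being chosen by a fair coin. In each phase, orient the line so that the current side is positive. Let $R_0=1$. In the $n$th phase, the searcher first resets whenever it is at $-1$, until it reaches $R_{n-1}$. It then diffuses until
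$$
M-X=R_{n-1}\,h(M/R_{n-1}),
$$
where $M$ is its running maximum in this phase. At that moment it sets $R_n=M$ and resets, and the phase ends.

For $d\ge2$, let $H=0$ on $(0,1]$, and for $y\ge1$ let
$$
H(y)=\begin{cases}2(\log y)^2,&d=2;\\[2pt]
\frac{2d}{(d-2)^2}\big(y^{d-2}-1-(d-2)\log y\big),&d\ge3.\end{cases}
$$
Set
\begin{equation}\label{Cd}
C_d=\min_{b>0}J(b),\quad\text{where}\ \ J(b)=bd\int_0^\infty y^{d-1}e^{-bH(y)}\dd y.
\end{equation}
The function $J$ is smooth. It tends to $\infty$ at both ends of $(0,\infty)$, because $J(b)\ge b$ and $H(y)=O(y^{d-1})$. From now on, $b$ denotes a fixed minimizer. In the strategy $\mathcal S_d$, the $n$th run ends when $|X|$ reaches the radius $\rho_n$ defined by
$$
bH(\rho_n/\epsilon)=n.
$$

The following theorem is the central result of the paper.

\begin{theorem}\label{main}
Let $d\ge1$. Every strategy satisfies
\begin{equation}\label{mainequ}
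\limsup_{|a|\to\infty}\frac{E\tau_a}{\gamma(|a|)}\ge C_d,
\end{equation}
and equality holds for the strategy $\mathcal S_d$.
\end{theorem}

\noindent\textbf{Remark.} By Proposition \ref{ode}, $\frac32<C_1<2$. So on the line, a searcher who knows neither the direction nor the distance of the target needs less than twice the time of one who knows both. Numerical evaluation gives $C_1\approx1.91$, $C_2\approx4.43$ and $C_3\approx4.93$; these decimals play no role in the proofs. For $d\ge2$, the optimal strategy remembers only the number of resets it has made.
\medskip

For a target distribution $\mu$, let
$$
V(\mu)=\inf_{\mathcal S}\int_{\R^d}E\tau_a\,\mu(\mathrm{d}a),\qquad
\Gamma(\mu)=\int_{\R^d}\gamma(|a|)\,\mu(\mathrm{d}a).
$$
These are the least expected search times without and with knowledge of the target's location.

\begin{corollary}\label{cor}
\noindent i. $V(\mu)<\infty$ if and only if $\Gamma(\mu)<\infty$. The single strategy $\mathcal S_d$ has finite expected search time for every such $\mu$.

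\noindent ii. If $d=1$, then $V(\mu)\le C_1\int a^2\mu(\mathrm{d}a)$ for all $\mu$.

\noindent iii. If $d\ge2$, then $\limsup_{\epsilon\to0}V(\mu)/\Gamma(\mu)\le C_d$ for all $\mu\ne\delta_0$ with $\Gamma(\mu)<\infty$.

\noindent In (ii) and (iii), the constant cannot be lowered.
\end{corollary}

\noindent\textbf{Example 1.} Let $d=1$ and let $\mu$ have density $\frac B2e^{-B|a|}$. The best constant rate gives the expected search time $8/B^2$ \cite{P20}. By Corollary \ref{cor}, $V(\mu)\le2C_1/B^2<4/B^2$.
\medskip

We turn to strategies tailored to a given $\mu$, beginning with the one-dimensional case. For $x\ge0$, let $F_+(x)=\mu((x,\infty))$ and $F_-(x)=\mu((-\infty,-x))$. A \emph{sweep} is a pair $(y,\sigma)$, where $y\ge0$ and $\sigma$ is an integrable, possibly randomized, stopping time for a Brownian motion $Y$ started at $y$, not exceeding the hitting time of 0. Write $S=\max_{t\le\sigma}Y(t)$. Call a pair $v=(v_-,v_+)$ of functions on $[0,\infty)$ \emph{admissible} if both are finite, nonincreasing and tend to 0 at $\infty$.

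\begin{theorem}\label{line}
Let $d=1$ and $\int a^2\mu(\mathrm{d}a)<\infty$. The equations
\begin{equation}\label{sweepequ}
v_\mp(x)=\inf_{(y,\sigma)}E\Big[\big(F_\mp(x)+F_\pm(S)\big)Y(\sigma)^2+v_\pm(S)\Big],\quad x\ge0,
\end{equation}
have a largest admissible solution. It satisfies, for all $m,M\ge0$,
\begin{equation}\label{index}
\inf_{\mathcal S}\int_{\R-[-m,M]}(E\tau_a-a^2)\,\mu(\mathrm{d}a)=\min\big(v_-(m),v_+(M)\big).
\end{equation}
In particular, $V(\mu)=\int a^2\mu(\mathrm{d}a)+\min(v_-(0),v_+(0))$.
\end{theorem}

\noindent\textbf{Remark.} This is an index rule. A searcher at the origin, having explored $[-m,M]$, compares $v_-(m)$ with $v_+(M)$. If the former is smaller, it sweeps to the right, and the choice of sweep does not depend on $M$. For symmetric $\mu$, it may always turn to the less explored side.
\medskip

Now let $d\ge2$. Denote by $B_\rho$ the ball of radius $\rho$ around 0, and by $\omega$ the volume of $B_1$. For a bounded domain $D\ni0$, let $G_D$ be the Green's function of $\frac12\Delta$ in $D$ with pole at 0, extended by zero. Its integral is the expected exit time from $D$. Let $g_D=G_D/\int G_D$, and let $\mathcal K$ be the convex hull of all the $g_D$. For $D=B_\rho$ we write $G_\rho$ and $g_\rho$, and we identify radial functions with functions of the radius. Thus
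$$
G_\rho(r)=\frac2{d\omega}\int_{r\wedge\rho}^\rho s^{1-d}\dd s,\qquad g_\rho=\frac d{\rho^2}G_\rho.
$$
A small target is found on the time scale $1/\kappa$, where $\kappa=1/G_1(\epsilon)$. Note that $\kappa G_\rho(\epsilon)\to1$ as $\epsilon\to0$, for each $\rho>0$. The next theorem gives the least probability of failure on this scale.

\begin{theorem}\label{failure}
Let $d\ge2$ and $t>0$, and let $\mu$ have a density. Then
\begin{equation}\label{failureequ}
\lim_{\epsilon\to0}\inf_{\mathcal S}\int_{\R^d}P(\tau_a>t/\kappa)\,\mu(\mathrm{d}a)
=\inf_{u\in\mathcal K}\int_{\R^d}e^{-tu(a)}\mu(\mathrm{d}a).
\end{equation}
Suppose that the density is $e^{-\varphi}$, with $\varphi$ continuous, radial and subharmonic. Then the infimum on the right is attained at $g_\rho$, for some $\rho>0$, and resetting whenever $|X|=\rho$ is asymptotically optimal.
\end{theorem}

\noindent\textbf{Example 2.} The second statement applies to the densities proportional to $e^{-B|a|^l}$, for all $B,l>0$, and in particular to centered Gaussians. The radius is found by minimizing $\int e^{-tg_\rho}\dd\mu$ over $\rho$.
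\medskip

Our last theorem concerns \emph{renewal strategies}, in which the run lengths are independent copies of a random variable $\zeta\in(0,\infty)$, independent of $W$. Let $f(r)$ be the probability that one such run finds a target at distance $r$. Evans and Ray \cite{ER} call a target density proportional to $f(|a|)^2$ \emph{conjugate} to the strategy. They showed that for this density the strategy is a stationary point of the expected search time, and checked minimality numerically within two parametric families. We prove global minimality.

\begin{theorem}\label{renewal}
Let $d\ge1$. Suppose that under $\mu$, the distance $|a|$ has density $q(r)^2r^{d-1}$ on $(\epsilon,\infty)$, where $q\ge0$. Then every renewal strategy satisfies
\begin{equation}\label{renewalequ}
\int_{\R^d}E\tau_a\,\mu(\mathrm{d}a)\ge2\int_\epsilon^\infty s^{1-d}\Big(\int_s^\infty q(r)r^{d-1}\dd r\Big)^2\dd s.
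\end{equation}
If the right hand side is finite, equality holds if and only if $q$ is a.e.\ proportional to $f$.
\end{theorem}

\noindent\textbf{Remark.} For a renewal strategy, the left hand side of \eqref{mainequ} is therefore at least 8 if $d=1$, and is infinite if $d\ge2$. To see this, take $q^2$ supported on $(R,\infty)$, with $R$ large, and proportional there to $r^{-3-\eta}$ with $\eta\to0$ if $d=1$, to $r^{-4}(\log r)^{-3}$ if $d=2$, and to $r^{-2d}(\log r)^{-2}$ if $d\ge3$.
\medskip

The lower bounds for $d\ge2$ must allow for a searcher who knows exactly which points it has missed. They rest on the following two propositions. For bounded, measurable $p\ge0$, define
$$
\Lambda(p)=\sup_D\int p\,g_D.
$$
This functional is monotone and positively homogeneous, and it is unchanged when $p$ is composed with a dilation.

\begin{proposition}\label{dual}
Let $d\ge2$. Let $w\ge0$ be bounded and measurable, with compact support $A\subset\R^d-\{0\}$. Let $\pi$ be a finite measure on $[0,T]$, and let $u_t(a)\ge0$ be bounded and measurable on $[0,T]\times A$. Define $p_s(a)=w(a)\int_{[s,T]}e^{-u_t(a)}\pi(\mathrm{d}t)$. Then
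$$
\begin{aligned}
&\liminf_{\epsilon\to0}\inf_{\mathcal S}\int\pi(\mathrm{d}t)\int_Aw(a)P(\tau_a>t/\kappa)\dd a\ge\\
&\int\pi(\mathrm{d}t)\int_Aw\,e^{-u_t}(1+u_t)\dd a-\int_0^T\Lambda(p_s)\dd s.
\end{aligned}
$$
\end{proposition}

Call a radial function $p$ \emph{unimodal} if $\{r:p(r)>\lambda\}$ is an interval for every $\lambda$.

\begin{proposition}\label{ball}
Let $p$ be bounded, continuous, radial and unimodal, with $p(0)=0$ and $p>0$ elsewhere. If $\int p\,g_\rho$ equals the average of $p$ over $B_\rho$, then $\Lambda(p)=\int p\,g_\rho$.
\end{proposition}

Several classical ideas enter the proofs. Theorem \ref{main} is a Brownian counterpart of the minimax theorem of Beck and Newman \cite{BN} for linear search, and as in that theory we test strategies against a scale-free target distribution. The rule that ends a phase of $\mathcal S_1$ is of Az\'ema--Yor type \cite{AY}, and the selection of $h$ is akin to Peskir's maximality principle \cite{Pe}. Resetting at a growing threshold appears in \cite{DRR}. The functional $\int e^{-u}\dd\mu$ is that of Koopman's search theory \cite{Ko}. The test function in the proof of Proposition \ref{dual} is of the kind used for perforated domains \cite{CM}. The symmetrization in the proof of Theorem \ref{renewal} is familiar from the work of Donsker and Varadhan \cite{DV}.

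The three propositions are proved in Sections \ref{secode} and \ref{secdual}, and Theorem \ref{main} and its corollary in Section \ref{secmain}. The remaining theorems are proved, in order, in the last three sections.

\section{Proof of Proposition \ref{ode}}\label{secode}

Put $z=\sqrt{1+x^2}$ and $y=zh/x$. Then \eqref{hequ} becomes
\begin{equation}\label{yequ}
\frac{\mathrm{d}y}{\mathrm{d}z}=\Psi_K(z,y):=\frac{z^2}{z^2-1}\Big(1-\frac K{zy}\Big),\quad z\ge\sqrt2,
\end{equation}
with $y>0$, $y(\sqrt2)=\sqrt2$ and $y(\infty)=0$. We first ignore the condition at $\sqrt2$.

Given $K>0$, let $\theta>0$ solve $\theta+\theta^2/4=K$. Then
$$
\Psi_K\big(z,\tfrac Kz\big)=0>\big(\tfrac Kz\big)',\qquad
\Psi_K\big(z,\tfrac\theta z\big)=-\frac{\theta z^2}{4(z^2-1)}\le\big(\tfrac\theta z\big)',
$$
and the last inequality is strict for $z>\sqrt2$. So a solution started at $z=n$ between the curves $\theta/z$ and $K/z$ stays between them as $z$ decreases. Letting $n\to\infty$ along a subsequence, we obtain a solution $y_K$ on $[\sqrt2,\infty)$ with
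\begin{equation}\label{strip}
\theta/z\le y_K(z)\le K/z.
\end{equation}
Both inequalities are strict at $z=\sqrt2$, since otherwise, by comparison, $y_K$ would leave this region as $z$ increases.

The function $\Psi_K$ is increasing in $y$ and strictly decreasing in $K$. Let $y$ and $\tilde y$ be positive solutions with parameters $K\le\tilde K$, and suppose that $y(\sqrt2)\ge\tilde y(\sqrt2)$. Then $y-\tilde y$ is nonnegative and nondecreasing, so both solutions can tend to 0 only if $y=\tilde y$ and $K=\tilde K$. Hence $y_K$ is the only positive solution that tends to 0, and $y_K(\sqrt2)$ is strictly increasing in $K$. It is continuous in $K$, by uniqueness and \eqref{strip}.

Since $\theta=2$ when $K=3$, we have $y_2(\sqrt2)<\sqrt2<y_3(\sqrt2)$. Thus exactly one $K$ satisfies $y_K(\sqrt2)=\sqrt2$, and it lies in $(2,3)$. By \eqref{yequ} and \eqref{strip}, $y_K$ is nonincreasing. Therefore $h=xy_K/z$ is at most $x$, and also at most $Kx/z^2\le K/x$.
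\hfill$\square$

\section{Proofs of Propositions \ref{dual} and \ref{ball}}\label{secdual}

We begin with two facts about a bounded domain $D\ni0$. If $D$ is smooth, then $G_D$ is subharmonic on $\R^d-\{0\}$. The mean value inequality on the ball of radius $|x|$ around $x$ gives
\begin{equation}\label{gbound}
g_D(x)\le\frac1{\omega|x|^d}.
\end{equation}
This extends to all $D$ by exhaustion.

Next, suppose that $D$ has diameter at most $R$, and let $a\in D$ with $|a|>\epsilon$. The Green's function of $D$ with pole at $a$ equals $G_D(a)$ at the origin. By domain monotonicity, it is at most $G_R(\epsilon)$ on the sphere $\{|x-a|=\epsilon\}$. The strong Markov property then gives
\begin{equation}\label{hit}
P(W\ \text{comes within $\epsilon$ of $a$ before leaving}\ D)\ge\frac{G_D(a)}{G_R(\epsilon)}.
\end{equation}

\medskip
\noindent\emph{Proof of Proposition \ref{dual}.}
Fix $0<\delta<\frac12\operatorname{dist}(0,A)$ and a smooth, radial probability density $\chi$ supported in $\{\frac\delta2\le|x|\le\delta\}$. For any strategy, define
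$$
\bar u_t(a)=\kappa E\int_0^{t/\kappa}\chi(X(s)-a)\dd s.
$$
We first show that as $\epsilon\to0$, uniformly over all strategies and all $t\le T$,
\begin{equation}\label{lln}
\int_Aw(a)P(\tau_a>t/\kappa)\dd a\ge\int_Aw\,e^{-\bar u_t}\dd a-o(1).
\end{equation}

Let $\psi(x)=\int G_{|y|}(x)\chi(y)\dd y$. This function is radially nonincreasing and vanishes for $|x|\ge\delta$. It satisfies $\frac12\Delta\psi=\chi$ away from 0, and near 0 it differs from $G_1$ by a constant. In particular, $\nabla\psi\in L^1(\R^d)$. For small $\epsilon$, put
$$
\phi=1-\frac\psi{\psi(\epsilon)},\qquad k=\frac1{\psi(\epsilon)-\psi(\delta/2)}.
$$
Then $\kappa\psi(\epsilon)\to1$ and $k/\kappa\to1$. On $\{|x|\ge\epsilon\}$ we have
$$
0\le\phi\le1,\qquad\phi(\epsilon)=0,\qquad\tfrac12\Delta\phi+k\chi\phi\ge0.
$$
Let $\ell_s(a)=k\int_0^s\chi(X(r)-a)\dd r$. For $s\le T/\kappa$, the function $\ell_s$ and its Lipschitz constant are bounded by a constant $C$ that does not depend on $\epsilon$ or on the path.

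For $a\in A$, consider the process $1_{\{s<\tau_a\}}e^{\ell_s(a)}\phi(X(s)-a)$. It starts at 1 and reaches 0 continuously at time $\tau_a$. A reset cannot decrease it, because $\phi(-a)=1$. By It\^o's formula,
$$
1_{\{s<\tau_a\}}e^{\ell_s(a)}\ge1+\int_0^s1_{\{r<\tau_a\}}e^{\ell_r(a)}\nabla\phi(X(r)-a)\cdot\mathrm{d}W(r).
$$
Take $s=t/\kappa$, multiply by $w(a)$ and integrate over a measurable set $Q\subset A$. By the stochastic Fubini theorem, the last term becomes a stochastic integral $N_Q$ whose integrand is bounded by $e^C\|w\|_\infty\|\nabla\psi\|_1/\psi(\epsilon)=O(\kappa)$. Hence $EN_Q^2=O(\kappa^2)T/\kappa=O(\kappa)$. Multiplying by $\exp(-\sup_Q\ell_s)\le1$, we obtain
$$
\int_Qw\,1_{\{s<\tau_a\}}\dd a\ge e^{-C\operatorname{diam}Q}\int_Qw\,e^{-\ell_s}\dd a-|N_Q|.
$$
Sum this over a finite partition of $A$ and take expectations. By Jensen's inequality, $Ee^{-\ell_s(a)}\ge\exp(-\frac k\kappa\bar u_t(a))$. Letting $\epsilon\to0$, and then letting the mesh of the partition tend to 0, gives \eqref{lln}.

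We next bound the time that the searcher can spend in a given region. Let $p\ge0$ be continuous with compact support. We claim that
\begin{equation}\label{onerun}
E\int_0^\sigma p(W(s))\dd s\le\Lambda(p)E\sigma
\end{equation}
for every bounded stopping time $\sigma$. It suffices to consider stopping times that do not exceed the exit time from a large ball. For these,
$$
E\int_0^\sigma\big(p(W(s))-\Lambda(p)\big)\dd s=EF(W(\sigma))-F(0),
$$
where $F$ is the Green potential of $\Lambda(p)-p$ in the ball. This is an optimal stopping problem with a continuous, bounded gain function. The supremum in such a problem is attained at the exit time from the open continuation set \cite[Section 2.2]{PS}. That time is either 0 or the exit time from a bounded domain $D\ni0$. In the latter case the value is $(\int pg_D-\Lambda(p))\int G_D\le0$. This proves \eqref{onerun}.

Given $\alpha<\beta$, apply \eqref{onerun} to each run that begins in $[\alpha,\beta)$, cut off at time $\beta$. The run in progress at time $\alpha$ contributes at most $\sup_x\int_0^{\beta-\alpha}Ep(x+W(s))\dd s$, which is $o(\beta-\alpha)$ as $\beta-\alpha\to\infty$. Thus, uniformly over strategies,
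\begin{equation}\label{longrun}
E\int_\alpha^\beta p(X(s))\dd s\le\big(\Lambda(p)+o(1)\big)(\beta-\alpha).
\end{equation}

By convexity, $e^{-\bar u_t}\ge e^{-u_t}(1+u_t-\bar u_t)$. In view of \eqref{lln}, it remains to bound
$$
\int\pi(\mathrm{d}t)\int_Aw\,e^{-u_t}\bar u_t\dd a=\kappa E\int_0^{T/\kappa}(\chi*p_{\kappa s})(X(s))\dd s.
$$
Let $0=s_0<\cdots<s_n=T$. Since $p_s$ is nonincreasing in $s$, \eqref{longrun} shows that the right hand side is at most
$$
\sum_j\Lambda(\chi*p_{s_j})(s_{j+1}-s_j)+o(1),\quad\text{as}\ \epsilon\to0.
$$
As $\delta\to0$, we have $\chi*p_{s_j}\to p_{s_j}$ in $L^1$, and so $\Lambda(\chi*p_{s_j})\to\Lambda(p_{s_j})$ by \eqref{gbound}. What is left is a Riemann sum for the bounded, monotone function $\Lambda(p_s)$. Refining the partition completes the proof.
\hfill$\square$

\medskip
\noindent\emph{Proof of Proposition \ref{ball}.}
Let $\lambda=\int pg_\rho>0$, and define
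$$
N(r)=\int_{B_r}(\lambda-p),\qquad\Phi(r)=\int(\lambda-p)G_r.
$$
Then $\Phi'(r)=\frac2{d\omega}r^{1-d}N(r)$, so as a radial function $\Phi$ satisfies $\frac12\Delta\Phi=\lambda-p$. Also, $\Phi(0)=\Phi(\rho)=0$, and by hypothesis $N(\rho)=0$.

Write $\{r:p(r)>\lambda\}=(r_1,r_2)$. The function $N$ is nondecreasing on $[0,r_1]$, decreasing on $(r_1,r_2)$, and nondecreasing afterwards. It is positive near 0 and $\Phi(\rho)=0$, so it takes a negative value in $(0,\rho)$. Since $N(\rho)=0$, it follows that $r_2<\rho$, and that on $[0,\rho]$ the function $N$ is first nonnegative and then nonpositive. Hence $\Phi\ge0$ on $B_\rho$, and $p\le\lambda$ outside $B_\rho$.

Redefine $\Phi$ to be 0 outside $B_\rho$. The new function is nonnegative, has a Lipschitz gradient, and satisfies $\frac12\Delta\Phi\le\lambda-p$ off the sphere $\partial B_\rho$. If $\sigma$ is the exit time from a bounded domain $D\ni0$, then It\^o's formula gives
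$$
\int(\lambda-p)G_D\ge E\Phi(W(\sigma))-\Phi(0)\ge0.
$$
That is, $\int pg_D\le\lambda$.
\hfill$\square$

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{secmain}

\noindent\emph{Proof of Theorem \ref{main} for $d=1$.}
Write $c(x)=1+x^{-2}$. We begin with the lower bound. Let $j(x)=x-h(x)$ for $x\ge1$, and $j=0$ on $(0,1]$. By Proposition \ref{ode}, $j$ is continuous and nonnegative. For $m,M\ge1$ and $-m\le x\le M$, define
$$
\begin{aligned}
U(x,m,M)={}&(m^{-2}+M^{-2})\Big[\big(x-m\,j(\tfrac Mm)\big)_+^2+\big(-x-M\,j(\tfrac mM)\big)_+^2\Big]\\
&+2\log(m\wedge M)+2K\log(m\vee M).
\end{aligned}
$$
Since $j\ge0$, at most one of the two squares is nonzero, and both vanish at $x=0$. Therefore,
\begin{equation}\label{Uprop}
U(x,m,M)\ge U(0,m,M)\ge0,\qquad\tfrac12U_{xx}\le m^{-2}+M^{-2}.
\end{equation}
Furthermore, $U_M=0$ at $x=M$. Indeed, if $M<m$, this derivative is $-2M^{-3}M^2+2M^{-1}=0$. If $M>m$, it is
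$$
\frac1m\Big(c'(y)h(y)^2-2c(y)h(y)\big(1-h'(y)\big)+\frac{2K}y\Big),\quad y=\frac Mm,
$$
which vanishes by \eqref{hequ}. Symmetrically, $U_m=0$ at $x=-m$.

Given any strategy, let $M_t=1\vee\sup_{s\le t}X(s)$ and $m_t=1\vee\sup_{s\le t}(-X(s))$. These processes are continuous. The first grows only when $X=M\ge1$, and the second only when $X=-m\le-1$. So each bounded time interval splits, at finitely many stopping times, into pieces in whose interior there is no reset, one of $m,M$ is constant, and $M-m$ does not change sign. It\^o's formula applies on each piece, because $U$ is $C^1$ there and $U_x$ is locally Lipschitz. By \eqref{Uprop}, resets do not increase $U$. Since $U(0,1,1)=0$, we obtain
$$
U(X(t),m_t,M_t)\le\int_0^t(m_s^{-2}+M_s^{-2})\dd s+\int_0^tU_x\dd W.
$$

Let $L>1$ and $T=\tau_L\vee\tau_{-L}$, and suppose that $T<\infty$ a.s. At time $T$, the left hand side above is at least $2(K+1)\log L=4C_1\log L$. Also,
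$$
m_s^{-2}+M_s^{-2}=\int_{|a|>1}2|a|^{-3}1_{\{\tau_a>s\}}\dd a.
$$
By localization and Fatou's lemma,
\begin{equation}\label{lower1}
4C_1\log L\le\int_{|a|>1}2|a|^{-3}E(\tau_a\wedge T)\dd a\le\int E\tau_a\,\mu_L(\mathrm{d}a),
\end{equation}
where $\mu_L(\mathrm{d}a)=2|a|^{-3}1_{\{1<|a|<L\}}\mathrm{d}a+2L^{-2}(\delta_L+\delta_{-L})$. If $P(T=\infty)>0$, the right hand side of \eqref{lower1} is infinite, so the bound holds in that case too.

Now $\int a^2\mu_L(\mathrm{d}a)=4\log L+4$. Applying \eqref{lower1} to the rescaled strategy $R^{-1}X(R^2t)$ gives
$$
\sup_{|a|\ge R}\frac{E\tau_a}{a^2}\ge\frac{C_1\log L}{1+\log L},\quad\text{for all}\ R>0\ \text{and}\ L>1.
$$
This proves \eqref{mainequ}.

We now analyze $\mathcal S_1$. By Brownian scaling, the ratios $R_n/R_{n-1}$ are independent copies of a random variable $\xi>1$, and they are independent of the coin. When indexed by the maximum $M$, the excursions of $M-X$ from 0 form a Poisson process, in which those of height at least $r$ occur at rate $1/r$. Hence
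$$
Q(x):=P(\xi>x)=\exp\Big(-\int_1^x\frac{\mathrm{d}y}{h(y)}\Big).
$$
Since $h(y)\le K/y$, the function $Q$ decays at least at a Gaussian rate. By \eqref{hequ}, $(ch^2Q)'=chQ-2KQ/x$. Integrating this gives
\begin{equation}\label{identity1}
2+\int_1^\infty chQ\dd x=2K\,E\log\xi.
\end{equation}

With resetting at $-1$, the expected time to reach a level $r>0$ from 0 is $r(r+1)$. Consider the second stage of a phase, scaled so that it starts at 1, and cut it off if the maximum reaches $x$. During this stage, $M-X$ is bounded and $(M-X)^2-t$ is a martingale. Thus its expected duration is
$$
I(x):=E\big[h(\xi)^2;\xi<x\big]=\int_1^xhQ\dd y.
$$

Let $|a|>1$. If $R_n<|a|$, then the target has not been found when phase $n+1$ begins. The expected time spent in that phase before $\tau_a$ is $R_n(R_n+1)+R_n^2I(|a|/R_n)$ if the phase is on the side of $a$, and $R_n(R_n+1)+R_n^2I(\infty)$ otherwise. Each case has probability $\frac12$. Also, with probability $\frac12$, the first phase to reach distance $|a|$ is on the wrong side. The target is then found in the first stage of the next phase. Consequently,
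$$
E\tau_a=\tfrac12|a|(|a|+1)+E\sum_{n\ge0}1_{\{R_n<|a|\}}\big(R_n+R_n^2\,\vartheta(|a|/R_n)\big),
$$
where $\vartheta(x)=1+\frac12I(\infty)+\frac12I(x)$ is bounded and continuous.

Apply the key renewal theorem \cite[Chapter XI]{F} to the nonarithmetic random walk $\log R_n$. The terms linear in $R_n$ contribute $O(|a|)$, and
$$
\lim_{|a|\to\infty}\frac{E\tau_a}{a^2}
=\frac12+\frac{\int_1^\infty x^{-3}\vartheta(x)\dd x}{E\log\xi}
=\frac12+\frac{2+\int_1^\infty chQ\dd x}{4E\log\xi}.
$$
By \eqref{identity1}, this equals $\frac12+\frac K2=C_1$.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{main} for $d\ge2$.}
Direct calculation gives
\begin{equation}\label{Hident}
yH'(y)=d^2\omega\,G_1(1/y)=(d-2)H(y)+2d\log^+y,\quad y>0.
\end{equation}
In particular, $yH'(y)$ is nondecreasing and tends to $\infty$.

We first analyze $\mathcal S_d$. Let $\nu(\rho)=bH(\rho/\epsilon)$ and $\rho_0=\epsilon$, so that $\nu(\rho_n)=n$. Let $|a|>\epsilon$. Since $G_1(r/\rho)=\rho^{d-2}G_\rho(r)$, it follows from \eqref{Hident} and \eqref{grade} that for $\rho>\epsilon$,
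\begin{equation}\label{nuident}
\frac{\rho^2}d\nu'(\rho)=b\gamma'(\rho),\qquad
\frac{G_\rho(a)}{G_\rho(\epsilon)}\nu'(\rho)=b\frac\partial{\partial\rho}H\Big(\frac\rho{|a|}\Big).
\end{equation}
Define
$$
\theta(a)=\inf\Big\{\frac{G_\rho(\epsilon)}{G_{2\rho}(\epsilon)}:\rho\ge|a|\vee\rho_1\Big\}.
$$
This is bounded away from 0 and tends to 1 as $|a|\to\infty$. By \eqref{hit}, the $k$th run finds the target with probability at least $\theta(a)G_{\rho_k}(a)/G_{\rho_k}(\epsilon)$. The ratio $G_\rho(a)/G_\rho(\epsilon)$ is nondecreasing in $\rho$. So by \eqref{nuident}, the sum of these probabilities over $k\le n$ is at least $\theta(a)bH(\rho_n/|a|)$. The runs are independent, and the $k$th has mean duration $\rho_k^2/d$. Thus
$$
E\tau_a\le\sum_{n\ge0}\frac{\rho_{n+1}^2}d\,e^{-\theta(a)bH(\rho_n/|a|)}.
$$

Fix $\eta>0$. Since $yH'(y)\to\infty$, we have $\rho_{n+1}^2\le(1+\eta)\rho_{n-1}^2$ for large $n$. Compare the $n$th term above with an integral against $\nu'(\rho)\mathrm{d}\rho$ over $[\rho_{n-1},\rho_n]$. By \eqref{nuident}, we obtain
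\begin{equation}\label{upperd}
E\tau_a\le c_\eta+(1+\eta)b\int_\epsilon^\infty e^{-\theta(a)bH(\rho/|a|)}\gamma'(\rho)\dd\rho,
\end{equation}
with $c_\eta$ independent of $a$. Substitute $\rho=y|a|$. As $|a|\to\infty$, the function $|a|\gamma'(y|a|)/\gamma(|a|)$ converges to $d\cdot y^{d-1}$ and is bounded by a multiple of $(1+y)^d$. Since $H(y)/\log y\to\infty$, dominated convergence shows that the left hand side of \eqref{mainequ} is at most $(1+\eta)J(b)$. Hence it is at most $C_d$.

We turn to the lower bound. Define a measure on $(0,\infty)$ by
$$
\mathfrak n(\mathrm{d}y)=d\cdot y^{d-1}e^{-bH(y)}\dd y.
$$
Its total mass is $Z=C_d/b$. We have
\begin{equation}\label{moments}
\int bH\dd\mathfrak n=Z,\qquad bd\int\log^+y\ \mathfrak n(\mathrm{d}y)=Z.
\end{equation}
The first identity is the equation $J'(b)=0$. The second follows from the first, from \eqref{Hident}, and from the integration by parts $\int byH'(y)\,\mathfrak n(\mathrm{d}y)=Zd$.

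Let $t_1=b\omega$ and $\rho(t)=(t/t_1)^{1/d}$, and define
$$
u_t(a)=bH\Big(\frac{\rho(t)}{|a|}\Big),\qquad
\bar p_t(a)=|a|^{-2d}\int_t^\infty e^{-u_s(a)}\dd s.
$$
A change of variables gives $\bar p_t(a)=\frac{t_1}t\,p(a/\rho(t))$, where
$$
p(a)=b\omega\,y^d\,\mathfrak n([y,\infty)),\quad y=1/|a|.
$$
We check that Proposition \ref{ball} applies to $p$, with radius 1. In the variable $\log y$, the function $H$ is convex, so $\mathfrak n$ has a log-concave density and therefore a log-concave tail. Thus $p$ is log-concave in $\log y$, and hence unimodal. It tends to 0 at the origin and at infinity. By \eqref{Hident}, $g_1(a)=yH'(y)/(d\omega)$. Using \eqref{moments}, we find
$$
\begin{aligned}
\int p\,g_1&=\omega\int_1^\infty bH'(y)\,\mathfrak n([y,\infty))\dd y=\omega Z,\\
\frac1\omega\int_{B_1}p&=\omega bd\int_1^\infty\mathfrak n([y,\infty))\frac{\mathrm{d}y}y=\omega Z.
\end{aligned}
$$
Therefore $\Lambda(p)=\omega Z$. Since $t_1\omega Z=\omega^2C_d$, scaling and \eqref{moments} give
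\begin{equation}\label{twoterms}
\Lambda(\bar p_t)=\frac{\omega^2C_d}t,\qquad
\int_{\R^d}|a|^{-2d}e^{-u_t}(1+u_t)\dd a=\frac{2\omega^2C_d}t.
\end{equation}

For $L>1$, apply Proposition \ref{dual} with $A=\{1\le|a|\le L\}$, $w=|a|^{-2d}1_A$, $T=t_1L^d$, and $\pi$ equal to Lebesgue measure on $[t_1,T]$. Since $p_s\le\bar p_{s\vee t_1}$, we have
$$
\int_0^T\Lambda(p_s)\dd s\le\omega^2C_d(1+d\log L).
$$
The second expression in \eqref{twoterms} integrates over $[t_1,T]$ to $2d\omega^2C_d\log L$. Replacing $\R^d$ by $A$ changes this by an amount that is bounded in $L$. Indeed, $\{|a|>L\}$ contributes at most $T\omega L^{-d}=\omega t_1$, and $\{|a|<1\}$ contributes at most $\omega t_1d\int(1+bH)\log^+y\ \mathfrak n(\mathrm{d}y)<\infty$. Since $\kappa E\tau_a\ge\int P(\tau_a>t/\kappa)\pi(\mathrm{d}t)$, we conclude that
$$
\liminf_{\epsilon\to0}\inf_{\mathcal S}\int_Aw\,\kappa E\tau_a\dd a\ge d\omega^2C_d\log L-O(1).
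$$
On the other hand, $\kappa\gamma(|a|)\to\omega|a|^d$ uniformly on $A$, and $\int_Aw\,\omega|a|^d\dd a=d\omega^2\log L$. Thus
\begin{equation}\label{lowerd}
\liminf_{\epsilon\to0}\inf_{\mathcal S}\frac{\int_Aw\,E\tau_a\dd a}{\int_Aw\,\gamma(|a|)\dd a}\ge C_d-O\Big(\frac1{\log L}\Big).
\end{equation}

Finally, fix $\epsilon$, and suppose that some strategy satisfies $E\tau_a\le C\gamma(|a|)$ for all large $|a|$. For large $R$, the rescaled strategy $R^{-1}X(R^2t)$, with target radius $\epsilon/R$, satisfies the corresponding inequality on all of $A$. Letting $R\to\infty$ and then $L\to\infty$ in \eqref{lowerd} shows that $C\ge C_d$.
\hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.}
We have $V(\mu)\ge\Gamma(\mu)$, since $E\tau_a\ge\gamma(|a|)$. Under $\mathcal S_d$, the function $E\tau_a$ is locally bounded. This follows from monotonicity in $|a|$ if $d=1$, and from \eqref{upperd} if $d\ge2$. By Theorem \ref{main} and scaling, for each $\eta>0$ there is a constant $c'_\eta$ such that
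$$
E\tau_a\le(C_d+\eta)\gamma(|a|)+c'_\eta s^2,\quad a\in\R^d.
$$
Here $s=\epsilon$ if $d\ge2$. If $d=1$, then $s>0$ is arbitrary and $\mathcal S_1$ is dilated by the factor $s$. Integrating against $\mu$ gives (i). Letting $s\to0$ and then $\eta\to0$ gives (ii) and (iii). Sharpness follows from \eqref{lower1} and \eqref{lowerd}, on normalizing $\mu_L$ and $w$ and letting $L\to\infty$.
\hfill$\square$

\section{Proof of Theorem \ref{line}}

If $E\tau_a<\infty$, then applying Wald's identity to each run and summing gives
\begin{equation}\label{wald}
E\tau_a-a^2=E\sum_{n\ge1}X(\sigma_n)^2\,1_{\{\sigma_n<\tau_a\}}.
\end{equation}
So a reset from $x$ costs $x^2$ for each target that has not yet been found.

Denote the left hand side of \eqref{index} by $\mathcal R(m,M)$. It is nonincreasing in each variable, and it is finite by Corollary \ref{cor}. Denote the right hand side of \eqref{sweepequ} by $(\mathcal Tv)_\mp(x)$. The operator $\mathcal T$ is monotone.

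Let $v$ be admissible. Then $(\mathcal Tv)_-(x)=\Pi(F_-(x))$, where $\Pi$ is nonnegative, nondecreasing and concave. The sweeps $(y,0)$ show that
$$
\Pi(z)\le\big(z+F_+(y)\big)y^2+v_+(y),\quad\text{for all}\ y\ge0.
$$
Hence $\Pi(0^+)=0$, and $\Pi$ is continuous on $[0,\infty)$. The same holds with the signs reversed. Thus $\mathcal Tv$ is admissible and right continuous, and $(\mathcal Tv)_\pm(x)$ tends to 0 with $F_\pm(x)$.

We first show that every admissible $v$ with $v\le\mathcal Tv$ satisfies
\begin{equation}\label{subsol}
\Theta(m,M):=\min\big(v_-(m),v_+(M)\big)\le\mathcal R(m,M).
\end{equation}
Replacing $v$ by $\mathcal Tv$, we may assume that $v$ has the continuity properties just described. It is then enough to treat $m,M\ge\delta>0$.

The main point is that every sweep $(\delta,\sigma)$ satisfies
\begin{equation}\label{onestep}
\Theta(m,M)\le E\Big[\big(F_-(m)+F_+(M\vee S)\big)Y(\sigma)^2+\Theta(m,M\vee S)\Big].
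\end{equation}
To see this, let $I=\{s:v_+(s)<\Theta(m,M)\}$. This set is empty or is a half-line contained in $(M,\infty)$. On $\{S\notin I\}$ we have $\Theta(m,M\vee S)=\Theta(m,M)$. On $\{S\in I\}$, the expression in brackets equals
$$
\big(F_-(m)+F_+(S)\big)Y(\sigma)^2+v_+(S).
$$
Let $y\in I$. Conditioned on $\{S\ge y\}$, the path after the hitting time of $y$ is a sweep from $y$. So the conditional expectation of the last expression is at least $(\mathcal Tv)_-(m)\ge\Theta(m,M)$. Taking $y=\inf I$ if this point is in $I$, and letting $y\downarrow\inf I$ otherwise, gives \eqref{onestep}.

Consider a strategy for which the integral in \eqref{index} is finite. Let $[-m_t,M_t]$ be the union of $[-m,M]$ and the set visited up to time $t$, and let $c_t=F_-(m_t)+F_+(M_t)$. Then
$$
E\int_0^\infty c_t\dd t=\int_{\R-[-m,M]}E\tau_a\,\mu(\mathrm{d}a)<\infty.
$$
Hence $c_t\to0$, and $\Theta(m_t,M_t)\to0$ boundedly, a.s.

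Let $\beta_0=0$. Let $\alpha_i$ be the first time $t>\beta_{i-1}$ at which $|X(t)|=\delta$, and let $\beta_i$ be the first time $t\ge\alpha_i$ that is a resetting time or a zero of $X$. The pair $(m_t,M_t)$ changes only during the intervals $[\alpha_i,\beta_i]$. We claim that on $\{\alpha_i<\infty\}$,
\begin{equation}\label{piece}
\Theta(m_{\alpha_i},M_{\alpha_i})\le E\big[c_{\beta_i}X(\beta_i)^2+\Theta(m_{\beta_i},M_{\beta_i})\,\big|\,\mathcal F_{\alpha_i}\big].
\end{equation}
By symmetry, suppose that $X(\alpha_i)=\delta$. If $F_-(m_{\alpha_i})=0$, then the left hand side vanishes. Otherwise $\beta_i-\alpha_i$ has finite conditional mean, because $c_t\ge F_-(m_{\alpha_i})$ throughout the interval. This piece of path is then a sweep, and \eqref{onestep} applies. Summing \eqref{piece} over $i$ gives
$$
\Theta(m,M)\le E\sum_{n:\,\sigma_n<\infty}c_{\sigma_n}X(\sigma_n)^2.
$$
By \eqref{wald}, the right hand side is the integral in \eqref{index}. This proves \eqref{subsol}.

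Now define $v^*_-(m)=\mathcal R(m,0)$ and $v^*_+(M)=\mathcal R(0,M)$. We show that $v^*$ is admissible and that $v^*\le\mathcal Tv^*$. Given a sweep $(y,\sigma)$ and $\delta,\eta>0$, let the searcher reset at $-\delta$ until it reaches $y$, then perform the sweep and reset. After that, let it use a strategy that is within $\eta$ of optimal for $\mathcal R(0,S)$. Because $v_+^*$ is monotone, this last strategy can be chosen measurably from a countable list, indexed by the nonnegative rationals and the discontinuity points of $v_+^*$.

The expected number of resets at $-\delta$ in the first stage is $y/\delta$. Thus, by \eqref{wald},
$$
v_-^*(m)\le y\delta+E\Big[\big(F_-(m)+F_+(S)\big)Y(\sigma)^2+v_+^*(S)\Big]+\eta.
$$
Letting $\delta,\eta\to0$, and arguing symmetrically for $v^*_+$, gives $v^*\le\mathcal Tv^*$. If instead we use the sweep $(m,0)$, followed by a nearly optimal strategy for $\mathcal R(m,m)$, then Corollary \ref{cor} gives
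$$
v_-^*(m)\le m^2\mu(|a|>m)+(C_1-1)\int_{|a|>m}a^2\mu(\mathrm{d}a).
$$
This tends to 0 as $m\to\infty$, and the same holds for $v_+^*$. So $v^*$ is admissible.

By \eqref{subsol} and the monotonicity of $\mathcal R$, the pair $v^*$ satisfies \eqref{index}. Let $v$ be any admissible pair with $v\le\mathcal Tv$. The sweep $(0,0)$ gives $v_-(m)\le v_+(0)$, so \eqref{subsol} yields $v_-(m)\le\mathcal R(m,0)=v_-^*(m)$. Similarly, $v_+\le v_+^*$. Taking $v=\mathcal Tv^*$ shows that $v^*=\mathcal Tv^*$. Hence $v^*$ is the largest admissible solution.
\hfill$\square$

\section{Proof of Theorem \ref{failure}}

We start with the upper bound. Let $u=\sum_i\theta_ig_{D_i}\in\mathcal K$ and $\eta\in(0,1)$. For each $i$, let the searcher make
$$
\Big\lfloor\frac{(1-\eta)t\theta_i}{\kappa\int G_{D_i}}\Big\rfloor
$$
runs that end on leaving $D_i$. By the law of large numbers, all of these runs are completed by time $t/\kappa$, with probability tending to 1 as $\epsilon\to0$. By \eqref{hit} and independence,
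$$
\limsup_{\epsilon\to0}P(\tau_a>t/\kappa)\le e^{-(1-\eta)tu(a)},\quad a\ne0.
$$
Integrating against $\mu$ and letting $\eta\to0$ gives the upper bound in \eqref{failureequ}. When $u=g_\rho$, the same argument applies to the strategy that always resets at $|X|=\rho$.

For the lower bound, note that both infima in \eqref{failureequ} are Lipschitz in the density of $\mu$, with respect to the $L^1$ norm and uniformly in $\epsilon$. So we may assume that the density $w$ is bounded, with compact support $A\subset\R^d-\{0\}$. By \eqref{gbound}, the closure of $\mathcal K$ in $L^2(A)$ is a convex set of uniformly bounded functions. The continuous, convex functional $\int_Awe^{-tu}$ attains its minimum on this set at some $u$.

Let $p=we^{-tu}$. Differentiating the functional in the direction $g_D-u$ gives $\int pg_D\le\int pu$, for every $D$. Hence $\Lambda(p)\le\int pu$. Proposition \ref{dual}, with $T=t$, $\pi=\delta_t$ and $u_t=tu$, now gives the lower bound
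$$
\int p\,(1+tu)-t\Lambda(p)\ge\int_Awe^{-tu}.
$$
This proves \eqref{failureequ}.

Finally, let the density be $e^{-\varphi}$. The function $\rho\mapsto\int e^{-\varphi-tg_\rho}$ is continuous and less than 1, and it tends to 1 as $\rho\to0$ and as $\rho\to\infty$. Let $\rho$ be a minimizer, and put $p=e^{-\varphi-tg_\rho}$. We have
$$
\frac{\partial g_\rho}{\partial\rho}=\frac2\rho\Big(\frac{1_{B_\rho}}{\omega\rho^d}-g_\rho\Big).
$$
So the first order condition says that $\int pg_\rho$ is the average of $p$ over $B_\rho$.

The function $p$ is continuous and vanishes only at the origin. It is bounded, since a radial subharmonic function is nondecreasing in the radius. Also, $\varphi+tg_\rho$ is subharmonic on $\R^d-\{0\}$, so the maximum principle on annuli shows that $p$ is unimodal. By Proposition \ref{ball}, $\int pu\le\int pg_\rho$ for all $u\in\mathcal K$. By convexity,
$$
\int e^{-\varphi-tu}\ge\int p\,\big(1-t(u-g_\rho)\big)\ge\int e^{-\varphi-tg_\rho},\quad u\in\mathcal K.
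$$
Thus $g_\rho$ attains the infimum.
\hfill$\square$

\section{Proof of Theorem \ref{renewal}}

Let $T_r$ be the hitting time of the closed $\epsilon$-ball around 0 by a Brownian motion started at distance $r>\epsilon$. Then $f(r)=P(T_r\le\zeta)>0$. Let $N(r)=E(T_r\wedge\zeta)$. By Wald's identity,
$$
E\tau_a=\frac{N(|a|)}{f(|a|)}.
$$

Suppose first that $\zeta$ is constant. Integrating the heat equation for $P(T_r>t)$ over $t\in(0,\zeta)$ gives
$$
\tfrac12r^{1-d}(r^{d-1}N')'=-f,\qquad N(\epsilon)=0.
$$
Both $f$ and $\zeta-N$ decay at a Gaussian rate. So $r^{d-1}N'(r)$ has a limit as $r\to\infty$, and the limit is 0. Therefore,
$$
N(r)=\int_\epsilon^\infty k(r,y)f(y)y^{d-1}\dd y,\quad\text{where}\ \ k(r,y)=2\int_\epsilon^{r\wedge y}s^{1-d}\dd s.
$$
By Tonelli's theorem, this identity also holds for random $\zeta$.

The kernel $k$ is symmetric and positive. Hence
$$
\begin{aligned}
\int E\tau_a\,\mu(\mathrm{d}a)
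&=\iint k(r,y)\,\frac12\Big(q(r)^2\frac{f(y)}{f(r)}+q(y)^2\frac{f(r)}{f(y)}\Big)(ry)^{d-1}\dd r\dd y\\
&\ge\iint k(r,y)\,q(r)q(y)(ry)^{d-1}\dd r\dd y.
\end{aligned}
$$
The last expression is the right hand side of \eqref{renewalequ}. When it is finite, equality holds if and only if $q(r)/f(r)=q(y)/f(y)$ for almost all $r$ and $y$.
\hfill$\square$

\end{document}
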